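\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\D}[1]{#1_{\mathcal{D}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\CUT}{CUT}
\DeclareMathOperator{\poly}{poly}

\begin{document}

\title{An Elementary Proof of the Regularity Lemma\\ for Low Threshold Rank Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Oveis Gharan and Trevisan \cite{OT12} showed that a graph of sum-squares threshold rank $k$ can be approximated in cut norm by $16k/\eps^2$ cut matrices with bounded coefficients, and that these matrices can be found in polynomial time. Their proof depends on the cut norm algorithm of Alon and Naor \cite{AN06}, and through it on semidefinite programming and Grothendieck's inequality.

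We prove the same theorem, including the constant $16$, from nothing deeper than the spectral theorem. Each cut is found by a deterministic walk in the cube and a reweighting of the coordinates. Both steps are analyzed in a few lines, using the convexity of a quadratic function.

The proof also removes a factor $\sqrt k$ from the bound on the coefficients. From it we obtain a short derivation of the approximation schemes of \cite{OT12} for Max Cut and related problems.
\end{abstract}

\section{Introduction}

Frieze and Kannan \cite{FK99} proved that a dense graph is close in cut norm to a sum of $O(1/\eps^2)$ cut matrices. Oveis Gharan and Trevisan \cite{OT12} extended this \emph{weak regularity lemma} to graphs of any density. If the squares of the normalized eigenvalues of absolute value above $\eps/2$ add up to $k$, then $16k/\eps^2$ cut matrices suffice. Both proofs are greedy: as long as the residual matrix has a large cut, one subtracts a cut matrix, and a Frobenius norm goes down.

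The hard step is to find the large cut. In \cite{OT12} this step is delegated to Alon and Naor \cite{AN06}, who solve a semidefinite program and round its solution by an algorithmic proof of Grothendieck's inequality. A constant approximation factor matters here, because the number of greedy steps grows with the square of the factor lost.

Other ways of finding the cut have been studied. For matrices with bounded entries there are fast spectral algorithms by Dellamonica, Kalyanasundaram, Martin, R\"odl and Shapira \cite{DKMRS12}, by Fox, Lov\'asz and Zhao \cite{FLZ19}, and by Ivan and Vladu \cite{IV26}. They avoid semidefinite programming, but none attains $O(1/\eps^2)$ terms. Bodwin and Vempala \cite{BV22} (see also \cite{BL25}) give a short analysis by orthogonal projections that covers low threshold rank graphs, with unspecified constants. Their algorithm needs the exact maximum of a normalized cut value of the residual, for which they propose a linear program. For general signed matrices, however, this maximization is NP-hard.\footnote{Given a vector $a$ of positive integers, let $P$ be the orthogonal projection onto $a^\perp$ and let $M=\left(\begin{smallmatrix}P&-P\\-P&P\end{smallmatrix}\right)$. Then $M(S,T)=\ip{x}{Py}$ for vectors $x,y$ with entries in $\{-1,0,1\}$, where $\norm{x}^2\le|S|$ and $\norm{y}^2\le|T|$. So the maximum of $|M(S,T)|/\sqrt{|S||T|}$ equals $1$ exactly when a nonzero such vector is orthogonal to $a$. Deciding this is the equal-subset-sum problem, which is NP-complete \cite{WY92}. We do not use this remark.}

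In this paper we find the cut by an elementary argument. We keep positive weights on the rows and columns, whose total certifies an upper bound on the cut norm. We then walk from the center of the cube, freezing each coordinate that reaches $\pm1$. If the frozen coordinates end up carrying about a quarter of the weight or more, the walk has found a large cut. If they do not, shifting weight toward them gives a cheaper certificate. This argument replaces the semidefinite program, its solver, Grothendieck's inequality and the randomized rounding. With it, the entire proof of the regularity lemma takes about two pages and cites no result other than the spectral theorem. Table~\ref{tab:comp} places it among the earlier constructions.

\begin{table}[htb]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
Reference & Input & Cut matrices & Source of the cuts\\
\hline
\cite{DKMRS12} & dense & $O(\eps^{-7})$ & spectral norm estimate\\
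\cite{FLZ19} & dense & $O(\eps^{-16})$ & spectral norm estimate\\
\cite{IV26} & dense & $O(\eps^{-2}\log^2(1/\eps))$ & rounded singular vectors\\
\cite{OT12} & any graph & $16k/\eps^2$ & SDP and Grothendieck's inequality\\
\hline
this paper & any graph & $16k/\eps^2$ & walk in the cube and reweighting\\
\hline
\end{tabular}
\caption{Some algorithms for cut decompositions. The first three are designed for speed, which we do not try to match.}
\label{tab:comp}
\end{table}

Several ingredients are borrowed. The greedy loop is from \cite{FK99}, here with a fixed step size as in \cite{TTV09}. The spectral truncation and the degree-normalized potential are from \cite{OT12}. The passage between sets and sign vectors for matrices with zero row and column sums is used in \cite{AN06}. Freezing coordinates goes back to Beck and Fiala \cite{BF81}, moving to an endpoint by convexity to pipage rounding \cite{AS04}, and steps along directions of positive curvature appear in \cite{Sub21}. Our certificate is a Grothendieck factorization. Tropp \cite{Tro09} computes one by convex optimization and deduces from it a large submatrix of small norm. We argue in the opposite direction, from the submatrix to the factorization, in the spirit of the Nikishin--Maurey change of density. To our knowledge, the resulting procedure (Lemmas~\ref{lem:walk} and~\ref{lem:reweight} and Proposition~\ref{prop:cut}) is new.

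The next section fixes notation and states the theorems.

\section{Statement of Results}

\subsection{Notation}

Throughout, $G=(V,E)$ is an undirected graph on $n$ vertices, with nonnegative edge weights and no isolated vertices. We write $A$ for its adjacency matrix, $d=A\one$ for its degree vector and $D$ for the diagonal matrix with diagonal $d$. For a vector $f$ and a set $S$ we put $f(S):=\sum_{v\in S}f(v)$, and we let $m:=d(V)$. The indicator vector of $S$ is $\one_S$, and $d_S:=D\one_S$. With $f\otimes g:=fg^{\mathsf T}$, a \emph{cut matrix} is a matrix of the form
\[
\CUT(S,T,\alpha):=\alpha\, d_S\otimes d_T,\qquad S,T\subseteq V,\ \alpha\in\RR .
\]
For $M\in\RR^{V\times V}$ we write $M(S,T):=\ip{\one_S}{M\one_T}$ and $\D{M}:=D^{-1/2}MD^{-1/2}$.

\begin{definition}[Matrix Norms]
The cut norm of $M$ is $\norm{M}_C:=\max_{S,T\subseteq V}|M(S,T)|$. The operator norm is denoted by $\norm{M}$, and the Frobenius norm and inner product by $\norm{M}_F$ and $\ip{M}{M'}_F$.
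\end{definition}

Let $f_1,\dots,f_n$ be an orthonormal eigenbasis of $\D{A}$, with eigenvalues $\lambda_1,\dots,\lambda_n\in[-1,1]$. We choose it so that $f_1=D^{1/2}\one/\sqrt m$ and $\lambda_1=1$.

\begin{definition}[Sum-Squares Threshold Rank \cite{OT12}]
For $\delta>0$, let $t_\delta(\D{A}):=\sum_{i:|\lambda_i|>\delta}\lambda_i^2$.
\end{definition}

As in \cite{OT12}, we treat real arithmetic as exact and the diagonalization of a symmetric matrix as a polynomial time operation.

\subsection{Matrix Decomposition Theorem}

\begin{theorem}
\label{thm:main}
Let $\eps>0$ and $k:=t_{\eps/2}(\D{A})$. A deterministic algorithm finds, in time polynomial in $n$, $k$ and $1/\eps$, cut matrices $W^{(i)}=\CUT(S_i,T_i,\alpha_i)$ for $1\le i\le\sigma$, such that $\sigma\le16k/\eps^2$, every $|\alpha_i|\le 1/m$, and
\[
\norm{A-W^{(1)}-\dots-W^{(\sigma)}}_C\le\eps m .
\]
\end{theorem}

For $\eps\ge1$ the empty sum works, because $\norm{A}_C=m$. For $\eps<1$ we have $k\ge\lambda_1^2=1$, so $|\alpha_i|\le\sqrt k/m$. Theorem~\ref{thm:main} therefore contains the main theorem of \cite{OT12} (Theorem~2.3 there).

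\subsection{Algorithmic Applications}

The smaller coefficients allow a quick proof of the main application in \cite{OT12} (Theorem~2.4 there). That result gives a randomized algorithm, with $k^{1.5}$ in place of $k$ in the exponent.

\begin{theorem}
\label{thm:app}
Let $0<\eps<1$ and $k:=t_{\eps/8}(\D{A})$. Given $\Gamma$, suppose that $S^*$ maximizes (or minimizes) $A(S^*,\overline{S^*})$ subject to $d(S^*)=\Gamma$. A deterministic algorithm finds, in time $2^{\tilde O(k/\eps^3)}+\poly(n)$, a set $S$ with
\[
|d(S)-\Gamma|\le\eps m\qquad\text{and}\qquad |A(S,\overline S)-A(S^*,\overline{S^*})|\le\eps m .
\]
\end{theorem}

Maximum and minimum bisection are the case $\Gamma=m/2$. For Max Cut one runs the same algorithm without its test on $d(S)$.

\section{The Regularity Lemma for Low Threshold Rank Graphs}

This section contains the whole proof of Theorem~\ref{thm:main}. We assume $\eps<1$. We first discard the small eigenvalues, then show how to find a large cut, and finally run the greedy loop.

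Call a matrix \emph{balanced} if all its row sums and column sums are zero. For $S,T\subseteq V$ let
\[
\mu_S:=d(S)/m,\qquad g_S:=d_S-\mu_S\,d,\qquad Z^{S,T}:=g_S\otimes g_T/m .
\]
Since $g_S(V)=g_T(V)=0$, the matrix $Z^{S,T}$ is balanced.

\begin{lemma}
\label{lem:balanced}
If $R$ is balanced and $Z=Z^{S,T}$, then
\[
\norm{\D{Z}}_F\le\frac14,\qquad \ip{\D{R}}{\D{Z}}_F=\frac{R(S,T)}m,\qquad \norm{R}_C\le\frac m4\norm{\D{R}} .
\]
\end{lemma}
\begin{proof}
Let $\phi_S:=D^{1/2}(\one_S-\mu_S\one)$. Then $\norm{\phi_S}^2=m\mu_S(1-\mu_S)\le m/4$ and $\D{Z}=\phi_S\otimes\phi_T/m$. Since $R$ is balanced, $R(S,T)=\ip{\phi_S}{\D{R}\phi_T}$. All three claims follow.
\end{proof}

Separate the trivial eigenvalue from the other large ones by setting
\[
J:=\frac{d\otimes d}{m}=\CUT(V,V,1/m),\qquad
B:=D^{1/2}\Big(\sum_{i\ge2:\ |\lambda_i|>\eps/2}\lambda_i\,f_i\otimes f_i\Big)D^{1/2}.
\]
We have $\D{J}=f_1\otimes f_1$, and $f_i\perp D^{1/2}\one$ for $i\ge2$. Hence $B$ and $A-J$ are balanced. The definition of $k$ and Lemma~\ref{lem:balanced} give
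\begin{equation}
\label{eq:trunc}
\norm{\D{B}}_F^2=k-1,\qquad \norm{A-J-B}_C\le\frac{\eps m}8,\qquad \norm{A-J}_C\le\frac m4 .
\end{equation}

We turn to finding a large cut. The first of the two steps is the walk.

\begin{lemma}
\label{lem:walk}
Given a quadratic form $Q$ on $\RR^U$, one can find in polynomial time a point $z\in[-1,1]^U$ such that $Q(z)\ge0$, and $Q(a)\le0$ for every vector $a$ that vanishes on $F:=\{u:|z(u)|=1\}$.
\end{lemma}
\begin{proof}
Start at $z=0$. By diagonalizing $Q$ on the coordinates outside the current set $F$, look for a vector $a$ that vanishes on $F$ and has $Q(a)>0$. If there is none, stop. Otherwise the line $z+\RR a$ meets the cube in a segment on which $Q$ is convex. Move $z$ to an endpoint where $Q$ is at least as large. This adds an element to $F$ and removes none, so there are at most $|U|$ moves.
\end{proof}

The second step is the reweighting. For positive weights $w\in\RR^U$ let $\norm{z}_w^2:=\sum_u w(u)z(u)^2$. We say that $w$ \emph{dominates} a quadratic form $q$ if $|q(z)|\le\norm{z}_w^2$ for all $z$.

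\begin{lemma}
\label{lem:reweight}
Suppose that $w$ dominates $q$, and that $q(a)\le\frac12\norm{a}_w^2$ for every $a$ that vanishes on a set $F\subseteq U$. For $0<h<1/4$, let $w':=(1+3h)w$ on $F$ and $w':=(1-h+2h^2)w$ outside $F$. Then $q(z)\le\norm{z}_{w'}^2$ for all $z$.
\end{lemma}
\begin{proof}
The form $p(z):=\norm{z}_w^2-q(z)$ satisfies $0\le p(z)\le2\norm{z}_w^2$, and in particular it is convex. Write $z=a+b$, where $a$ vanishes on $F$ and $b$ vanishes outside $F$. Then $4a=3z+(a-3b)$. By the hypothesis on $a$ and convexity, for $0<\theta<1$,
\[
8\norm{a}_w^2\le p(4a)\le\frac{p(3z)}{\theta}+\frac{p(a-3b)}{1-\theta}
\le\frac{9p(z)}\theta+\frac{2\norm{a}_w^2+18\norm{b}_w^2}{1-\theta}.
\]
Multiply by $\theta(1-\theta)/9$ and take $\theta=3h/2$. This gives
\[
(h-2h^2)\norm{a}_w^2-3h\norm{b}_w^2\le(1-\theta)p(z)\le p(z).
\]
The left side equals $\norm{z}_w^2-\norm{z}_{w'}^2$, and the right side equals $\norm{z}_w^2-q(z)$.
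\end{proof}

Alternating the two steps produces the cut.

\begin{proposition}
\label{prop:cut}
Given a balanced matrix $R\in\RR^{V\times V}$, one can find in time $\poly(n)$ sets $S,T\subseteq V$ with $R(S,T)\ge\frac{0.99}{8}\norm{R}_C$.
\end{proposition}
\begin{proof}
Let $U$ be the disjoint union of two copies of $V$. For $z=(x,y)\in\RR^U$ let $q(z):=\ip{x}{Ry}$. Since $R$ is balanced,
\begin{equation}
\label{eq:signs}
q(2\one_S-\one,\,2\one_T-\one)=4R(S,T).
\end{equation}
So every $w$ that dominates $q$ has $w(U)\ge4\norm{R}_C$. Let $r:=\max_{u,v}|R_{u,v}|$, which we may assume is positive. We start with the constant weights $w\equiv nr$. They dominate $q$ because $\norm{R}\le nr$.

Fix $h:=1/400$. Apply Lemma~\ref{lem:walk} to $Q:=q-\frac12\norm{\cdot}_w^2$, and let $z$ and $F$ be the result. If $w(F)<(\frac14-h)w(U)$, replace $w$ by the weights $w'$ of Lemma~\ref{lem:reweight} and repeat. The new weights dominate $q$, because $q(x,-y)=-q(x,y)$. Their total is
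\[
w'(U)\le(1-h+2h^2)\,w(U)+4h\,w(F)\le(1-2h^2)\,w(U).
\]
The total starts at $2n^2r$ and never falls below $4\norm{R}_C\ge4r$. Hence after $O(\log n)$ rounds we get $w(F)\ge(\frac14-h)w(U)$, and then
\[
q(z)\ge\tfrac12\norm{z}_w^2\ge\tfrac12w(F)\ge\tfrac{0.99}8\,w(U)\ge\tfrac{0.99}8\cdot4\norm{R}_C .
\]
Since $q$ is affine in each single coordinate, we can move the coordinates of $z$ to $\pm1$, one at a time, without decreasing $q$. By \eqref{eq:signs}, the resulting sign vector gives $S$ and $T$.
\end{proof}

It remains to run the greedy loop.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $1/4\le\eps<1$, the single cut matrix $J$ suffices by \eqref{eq:trunc}. So let $\eps<1/4$, and put $\beta:=\sqrt3\,\eps<1$.

Start with $R:=B$. Apply Proposition~\ref{prop:cut} to $R$, and stop if the sets it returns have $R(S,T)<\beta m/16$. Otherwise replace $R$ by the balanced matrix $R-\beta Z$, where $Z=Z^{S,T}$, and repeat. By Lemma~\ref{lem:balanced}, each replacement decreases $\norm{\D{R}}_F^2$ by
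\[
2\beta\ip{\D{R}}{\D{Z}}_F-\beta^2\norm{\D{Z}}_F^2\ge\frac{2\beta^2}{16}-\frac{\beta^2}{16}=\frac{3\eps^2}{16}.
\]
By \eqref{eq:trunc}, the number of replacements is $N\le16(k-1)/(3\eps^2)$, which gives the running time. The final residual has $\norm{R}_C\le\frac{8}{0.99}\cdot\frac{\beta m}{16}\le\frac78\eps m$, since $\sqrt3<1.7325$. If $\beta Z_1,\dots,\beta Z_N$ are the matrices subtracted, then
\[
\norm{A-(J+\beta Z_1+\dots+\beta Z_N)}_C\le\norm{A-J-B}_C+\norm{R}_C\le\eps m .
\]

Finally we write $J+\sum_j\beta Z_j$ in terms of cut matrices. The identity
\[
\beta Z^{S,T}=\frac\beta m\big(d_S\otimes d_T-\mu_T\,d_S\otimes d_V-\mu_S\,d_V\otimes d_T\big)+\beta\mu_S\mu_T\,J
\]
expresses $\beta Z^{S,T}$ as three cut matrices with $|\alpha|\le1/m$, plus $\gamma J$ with $\gamma\in[0,1]$. Since $Z^{S,T}=-Z^{\overline S,T}$, there is a second such expression with $\gamma\in[-1,0]$. We collect all multiples of $J$ into one term, whose coefficient starts at $1$. For each $j$ in turn, use the second expression if this coefficient is currently positive, and the first otherwise. The coefficient then stays in $[-1,1]$, so the collected term is also a cut matrix with $|\alpha|\le1/m$. In total there are
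\[
3N+1\le\frac{16(k-1)}{\eps^2}+1\le\frac{16k}{\eps^2}
\]
cut matrices.
\end{proof}

The small value of $h$ and the collection of the multiples of $J$ serve only to match the constant $16$. For a bound of $O(k/\eps^2)$, any fixed $h$ will do, with a suitable $\beta=\Theta(\eps)$ and four cut matrices per step.

\section{An Approximation Algorithm for Low Threshold Rank Graphs}

Here we deduce Theorem~\ref{thm:app}. As in \cite{FK99,OT12}, we guess how the optimum meets the sets of the decomposition and solve a linear program, and as in \cite{OT12} we also guess the sides of the vertices of large degree. In place of randomized rounding we use the standard device of taking an extreme point. We take the edge weights to be rational, and use one outside fact \cite{GLS88}: given a polytope defined by rational inequalities, one can find an extreme point, or decide that the polytope is empty, in polynomial time.

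\begin{proof}[Proof of Theorem~\ref{thm:app}]
Theorem~\ref{thm:main}, applied with $\eps/4$, gives $W=\sum_{i=1}^\sigma\CUT(S_i,T_i,\alpha_i)$ with $\sigma\le256k/\eps^2$, $|\alpha_i|\le1/m$ and $\norm{A-W}_C\le\eps m/4$. Let $L:=\lceil(8\sigma+2)/\eps\rceil$ and $\Delta:=m/L$. The set $H:=\{v:d(v)>\Delta\}$ has at most $L$ elements. On the cube $[0,1]^V$ consider the $2\sigma+1$ affine functions
\[
\ip{d}{x},\qquad s_i(x):=\ip{d_{S_i}}{x},\qquad t_i(x):=\ip{d_{T_i}}{\one-x}\qquad(1\le i\le\sigma).
\]
They take values in $[0,m]$, which we cover by $L$ closed intervals of length $\Delta$.

A \emph{guess} assigns one of these intervals to each function, and a value in $\{0,1\}$ to $x(v)$ for each $v\in H$. The points of the cube that obey a guess form a polytope. For each nonempty such polytope, find an extreme point $x$ and form $S:=\{v:x(v)=1\}$. Among the resulting sets with $|d(S)-\Gamma|\le\eps m$, output the one with the largest (respectively, smallest) value of $A(S,\overline S)$. There are at most $2^LL^{2\sigma+1}=2^{\tilde O(k/\eps^3)}$ guesses, each handled in polynomial time. The inequality $XY\le X^2+Y^2$ puts the running time in the stated form.

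Consider a guess obeyed by $x^*:=\one_{S^*}$, and let $x$ and $S$ be the point and the set obtained from it. At most $2\sigma+1$ coordinates of $x$ are fractional. Otherwise some nonzero direction supported on them would preserve all our affine functions, and $x$ would not be extreme. None of these coordinates is in $H$, so their total degree is at most $(2\sigma+1)\Delta$. In particular $|d(S)-\Gamma|\le(2\sigma+2)\Delta\le\eps m$.

Write $c_M(x):=\ip{x}{M(\one-x)}$. We compare $c_A(\one_S)$ with $c_A(x^*)$ using three estimates.
\begin{itemize}
\item On the cube, $|c_A-c_W|\le\eps m/4$, because a bilinear form on $[0,1]^V\times[0,1]^V$ attains its extreme values at indicator vectors.
\item Since $c_W=\sum_i\alpha_is_it_i$, and $x$ and $x^*$ obey the same guess, $|c_W(x)-c_W(x^*)|\le2\sigma\Delta$.
\item The partial derivative of $c_A$ in coordinate $v$ is $\sum_uA_{v,u}(1-2x(u))$, which has absolute value at most $d(v)$ on the cube. Hence $|c_A(\one_S)-c_A(x)|\le(2\sigma+1)\Delta$.
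\end{itemize}
Together they give
\begin{equation}
\label{eq:final}
|A(S,\overline S)-A(S^*,\overline{S^*})|\le\frac{\eps m}2+(4\sigma+1)\Delta\le\eps m .
\end{equation}
This set passes the size test, so the output has a cut value at least as good. That is the one-sided guarantee stated in \cite{OT12}: the output falls short of the optimum by at most $\eps m$.

The output may also beat the optimum, since its size is only approximately $\Gamma$. The bound on the cut value in Theorem~\ref{thm:app} is therefore to be read as follows. The two-sided estimate \eqref{eq:final} holds for one of the sets that the algorithm finds, and for the set that it selects we claim only the one-sided estimate.
\end{proof}

\end{document}
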